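\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\Is}{\mathsf{Is}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\true}{\mathsf{true}}

\title{On Quantifier Elimination in Term-Powers:\\
A Short Proof that Structural Subtyping is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kuncak and Rinard that the $\Sigma$-term-power of a structure with a decidable first-order theory again has a decidable first-order theory. Structural subtyping of non-recursive types is the motivating special case.

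The proof cuts terms into pieces at places that depend only on their shapes, and then applies the pigeonhole principle twice. It assumes no quantifier elimination result for term algebras, boolean algebras or products.

The base structure may be infinite, and the algorithm does not depend on it. The same argument covers constructors that permute the arguments of arbitrary relations, a case that Kuncak and Rinard stated as a conjecture. We also recover their quantifier elimination theorem for the logic with shapes and leafsets.
\end{abstract}

\section{Introduction}

Under structural subtyping, two types are comparable only if they are built from the same constructors in the same way, and they are then compared leaf by leaf. Constraints over this order arise in type inference \cite{Mitchell,Tiuryn}. Su et al.\ \cite{Su} proved its first-order theory decidable for unary constructors. Kuncak and Rinard \cite{KR,KRlics} settled the case of non-recursive types for constructors of all arities. They proved more: the primitive types may form any structure $\C$ with a decidable theory. They call the resulting structure of types the \emph{$\Sigma$-term-power} of $\C$.

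The proof in \cite{KR} develops quantifier elimination for boolean algebras, for products and for term algebras, and then merges the three procedures. Formulas with partial functions are rewritten until they satisfy a list of invariants. Bound variables are then classified and removed kind by kind, and contravariance needs a separate algorithm on pairs of integers. The conference version \cite{KRlics} also combines elimination for term algebras with the Feferman--Vaught technique. We know of no later proof that is simpler.

This paper proves the theorem from three elementary facts.
\begin{itemize}
\item Whether a term of a given shape exists depends only on bounded counts of leaves (Lemma~\ref{lem:proj}).
\item If some shape satisfies a counting condition and a list of disequations, then a shape of bounded height does (Lemma~\ref{lem:small}). No distinction between finite and infinite sets of shapes is needed, and variance costs nothing extra.
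\item Every tuple of terms matches one of finitely many \emph{templates}, in which equal shapes are cut in the same way (Lemma~\ref{lem:cut}). We list the templates directly, so there is no rewriting process whose invariants and termination must be checked.
\end{itemize}
Section~\ref{sec:qe} combines these facts into a quantifier elimination procedure and completes the proof of decidability. The result includes the generalized variance conjectured to be decidable in \cite[Section~6.5]{KR}. Section~\ref{sec:three} derives the three-sorted formulation of \cite[Section~6.4]{KR}, and is not needed for decidability.

Several ideas in the proof are old. We take shapes, the language of leaf counts, and the plan of alternating between quantifier-free formulas and an existential normal form from \cite{KR}. Such normal forms for term algebras go back to Mal'cev \cite[Chapter~23]{Malcev}; see also \cite{Maher}, and \cite{CJKS} for a recent treatment by games. Expanding subtyping constraints along a common shape is standard \cite{Mitchell,Tiuryn}. Lemma~\ref{lem:proj} is the finite case of the theorem of Mostowski and Feferman--Vaught on products \cite{Mostowski,FV}, and we prove it directly. Lemma~\ref{lem:small} is a quantitative form of the independence of disequations \cite{Colmerauer,CD}, proved with the usual fixed-point argument for tree automata \cite{TATA}. Sturm and Weispfenning \cite{SW} eliminate quantifiers in pure term algebras by constructing sample solutions. Our contribution is to organize the elimination around Lemmas~\ref{lem:small} and~\ref{lem:cut}. None of the cited results is used in the proofs.

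\section{Preliminaries}

Fix a finite set $\Sigma$ of constructors of positive arity and a computable relational language $L$. Let $\C$ be an $L$-structure with nonempty domain $C$. Equality is part of the logic.

\subsection{Terms and Shapes}

A \emph{term} is a finite $\Sigma$-term with elements of $C$ at its leaves. A \emph{shape} is a finite $\Sigma$-term with the constant $\bullet$ at all leaves. The shape $\sh(t)$ of a term $t$ results from replacing its elements by $\bullet$.

A \emph{position} is a sequence of pairs $(f,i)$, each meaning ``go to argument $i$ of $f$''. Its length is its \emph{depth}. The \emph{height} of a tree is the greatest depth of its positions. We identify a leaf with its position, and write $t[l]$ for the element at leaf $l$ of $t$.

The test $\Is_f(t)$ says that $t$ has root $f$. The selector $f_i$ returns argument $i$ of a term with root $f$, and leaves every other term unchanged.

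\subsection{Term-Powers}

A \emph{variance} assigns to each pair $(f,i)$ a computable, arity-preserving map $r\mapsto r^{f,i}$ on $L$, such that only finitely many symbols are reachable from any one symbol through these maps. We fix a variance. For an $L$-formula $\phi$, let $\phi^{f,i}$ result from applying the map to all relation symbols of $\phi$; equality is unchanged. For a position $l$, let $\phi^l$ result from applying the maps along $l$, starting at the root. The set of all $\phi^l$ is finite and computable from $\phi$.

\begin{definition}[Term-Power]
The domain of $\Pow(\C)$ is the set of terms. It carries the constructors, tests and selectors. For $r\in L$, the relation $r(t_1,\dots,t_n)$ holds in $\Pow(\C)$ iff the $t_j$ have a common shape and
\[
\C\models r^l(t_1[l],\dots,t_n[l])\quad\text{for every leaf $l$ of that shape.}
\]
\end{definition}

\begin{example}\label{ex:variance}
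If all the maps are the identity, all constructors are covariant. For ordinary subtyping, add a symbol $\geq$ for the converse of $\leq$, and let the map for $(f,i)$ exchange the two symbols when $f$ is contravariant in argument $i$.

In \cite[Section~6.5]{KR}, each pair $(f,i)$ may permute the arguments of each relation $r$ by a permutation $P_r(f,i)$. To obtain this, add for each permutation $\rho$ a symbol $r_\rho$ denoting $r(x_{\rho(1)},\dots,x_{\rho(n)})$, and put $(r_\rho)^{f,i}=r_{P_r(f,i)\circ\rho}$.

The added symbols are definable, so they do not affect decidability of the theory of $\C$.
\end{example}

\subsection{Counting Leaves}

Let $\phi(x_1,\dots,x_n)$ be an $L$-formula, $n\geq0$, and let $\bar t=t_1,\dots,t_n$ be terms of shape $s$. Define
\[
\#\phi(s;\bar t)=\text{the number of leaves $l$ of $s$ with }\C\models\phi^l(t_1[l],\dots,t_n[l]).
\]
If $s=f(s_1,\dots,s_p)$, then
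\begin{equation}\label{eq:sum}
\#\phi(s;\bar t)=\sum_{i=1}^p\#\phi^{f,i}\bigl(s_i;f_i(t_1),\dots,f_i(t_n)\bigr).
\end{equation}
A \emph{counting condition} $R(s;\bar t)$ states that all $t_j$ have shape $s$ and that a given boolean combination of inequalities $\#\phi(s;\bar t)\geq k$ holds. For $n=0$ it is a property $R(s)$ of the shape alone.

The \emph{truncation} of a natural number $a$ at $k$ is $\min(a,k)$. The truncations of $a+b$ and of $ab$ are determined by those of $a$ and $b$. In particular, $a_1+\dots+a_p\geq k$ is a boolean combination of inequalities $a_i\geq j$ with $j\leq k$.

\begin{definition}[Quantifier-Free Formula]\label{def:qf}
A \emph{selector expression} is a variable with zero or more selectors applied to it. A formula is \emph{quantifier-free} if it is a boolean combination of the following atoms, where $e,e_1,\dots,e_n$ are selector expressions and $n\geq1$:
\begin{enumerate}
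\item tests $\Is_f(e)$;
\item atoms $|\phi(e_1,\dots,e_n)|\geq k$, true iff the $e_j$ have a common shape $s$ and $\#\phi(s;\bar e)\geq k$;
\item $L$-sentences, evaluated in $\C$.
\end{enumerate}
\end{definition}

As in \cite{KR}, quantifiers inside $L$-formulas are allowed. The atom $|\true(\bar e)|\geq0$ says that the $e_j$ have a common shape. Hence $r(\bar e)$ is equivalent to
\[
|\true(\bar e)|\geq0\ \land\ \lnot\bigl(|\lnot r(\bar e)|\geq1\bigr),
\]
and $e=e'$ is expressed in the same way. The equation $y=f(y_1,\dots,y_p)$ is equivalent to $\Is_f(y)\land\bigwedge_i f_i(y)=y_i$. After nested constructors are named by quantified variables, every formula of $\Pow(\C)$ is therefore built from the atoms of Definition~\ref{def:qf} by connectives and quantifiers.

All algorithms below are independent of $\C$, and ``equivalent'' means equivalent for every $\C$.

\section{Two Elimination Lemmas}

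We first treat two special quantifiers: one over the terms of a given shape, and one over shapes.

\subsection{Eliminating a Term of a Given Shape}

\begin{lemma}[Projection]\label{lem:proj}
From a counting condition $R(s;\bar t,u)$ one can compute a counting condition $R'(s;\bar t)$ equivalent to $\exists u.\,R(s;\bar t,u)$.
\end{lemma}

\begin{proof}
Let $k\geq1$ bound the thresholds in $R$. Let $\psi_1(\bar x,x),\dots,\psi_m(\bar x,x)$ be all conjunctions that contain each $L$-formula of $R$ either plain or negated. A term $u$ of shape $s$ gives each leaf $l$ a \emph{color}, namely the unique $j$ with $\C\models\psi_j^l(\bar t[l],u[l])$. The truth of $R$ depends only on the number of leaves of each color, truncated at $k$.

For nonempty $J\subseteq\{1,\dots,m\}$ put
\[
\chi_J(\bar x)\ \equiv\ \bigwedge_{j\in J}\exists x.\psi_j\ \land\ \bigwedge_{j\notin J}\lnot\exists x.\psi_j,
\qquad n_J=\#\chi_J(s;\bar t).
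\]
Thus $n_J$ counts the leaves $l$ at which the colors obtainable by a choice of $u[l]$ are exactly those in $J$. These choices are independent. So $\exists u.R$ holds iff, given $n_J$ tokens of kind $J$ for each $J$, we can color every token with a member of its kind so that the truncated color counts satisfy $R$. This is a decidable property of the numbers $n_J$.

If $n_J\geq km$, the property is the same for $n_J$ and for $n_J+1$. Indeed, among $n_J$ tokens of kind $J$ some color occurs at least $k$ times, and we can add a token of that color. Among $n_J+1$ such tokens some color occurs more than $k$ times, and we can remove a token of that color. Neither step changes the truncated counts. The property therefore depends only on the numbers $\min(n_J,km)$. Let $R'$ list the values of these numbers for which it holds.
\end{proof}

\subsection{Eliminating a Shape}

A \emph{parameter} $\alpha,\beta,\dots$ is a variable ranging over shapes. A \emph{shape expression} is built from parameters and $\bullet$ by constructors.

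\begin{lemma}[Small Shapes]\label{lem:small}
Let $R(\alpha)$ be a counting condition without term arguments, and let $D(\alpha,\bar\beta)$ be a conjunction of $m$ disequations between shape expressions. One can compute a number $H$ such that, for all $\C$ and all values of $\bar\beta$, if $R(\alpha)\land D(\alpha,\bar\beta)$ has a solution $\alpha$, then it has one of height at most $H$.
\end{lemma}

\begin{proof}
Let $k$ bound the thresholds in $R$, and let $\Phi$ be the finite set of all $\phi^l$, where $\phi$ is a sentence of $R$ and $l$ is a position. The \emph{profile} of a shape $s$ is the vector of the numbers $\min(\#\phi(s),k)$ for $\phi\in\Phi$. It determines whether $R(s)$ holds. There are at most $Q=(k+1)^{|\Phi|}$ profiles. Put $H=(m+1)Q$.

Let $c_h(\pi)$ be the number of shapes with profile $\pi$ and height at most $h$, truncated at $m+1$. A shape of height at most $h+1$ is either $\bullet$ or $f(s_1,\dots,s_p)$ with all $s_i$ of height at most $h$. By \eqref{eq:sum}, the profile of $f(s_1,\dots,s_p)$ is determined by $f$ and the profiles of the $s_i$. So the vector $c_{h+1}$ is obtained from $c_h$ by truncated sums and products that do not depend on $h$. The sequence $c_0,c_1,\dots$ is nondecreasing, and the entries of each vector sum to at most $H$. Hence $c_h=c_H$ for all $h\geq H$.

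Now substitute the values of $\bar\beta$, and let $s$ be a solution of height greater than $H$, with profile $\pi$. Counting $s$ does not increase $c_H(\pi)$, so $c_H(\pi)=m+1$. We thus have $m+1$ shapes of height at most $H$ that satisfy $R$. It suffices to show that each disequation of $D$ fails for at most one value of $\alpha$.

The disequation holds at $s$, so its two sides are different expressions. Descend through both to a first position where their symbols differ. If neither symbol is $\alpha$, the disequation never fails. Otherwise failure requires $\alpha=\tau$ for an expression $\tau$ other than $\alpha$. This is impossible if $\alpha$ occurs in $\tau$, and it determines $\alpha$ if not.
\end{proof}

\section{Quantifier Elimination for Term-Powers}\label{sec:qe}

We now reduce an arbitrary existential quantifier to the two special ones.

\subsection{Templates}

\begin{definition}[Template]
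A \emph{template of depth $d$} for variables $\bar v$ assigns to each $v$ a shape expression $\theta(v)$ that has no parameter at depth $d$ or less. The \emph{nodes} of $\theta$ are $\bullet$ and the subexpressions of the $\theta(v)$. The formula $D_\theta$ is the conjunction of $\tau\neq\tau'$ over all pairs of syntactically distinct nodes. An assignment of terms $t_v$ to the variables \emph{matches} $\theta$ if some values of the parameters satisfy $D_\theta$ and make every $\theta(v)$ equal to $\sh(t_v)$.
\end{definition}

\begin{lemma}[Cutting]\label{lem:cut}
From $\bar v$ and $d$ one can compute a finite set of templates of depth $d$ such that every assignment matches one of them.
\end{lemma}

\begin{proof}
Let $N$ be the number of variables times the number of positions of depth at most $d$. Given an assignment, let $O$ be the set of shapes of the subterms of the $t_v$ at depth at most $d$. Then $|O|\leq N$. Take a parameter $\alpha_s$ for each shape $s\neq\bullet$, and define
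\[
\cut(s)=
\begin{cases}
\bullet & \text{if } s=\bullet,\\
f(\cut(s_1),\dots,\cut(s_p)) & \text{if } s=f(s_1,\dots,s_p)\in O,\\
\alpha_s & \text{otherwise.}
\end{cases}
\]
Put $\theta(v)=\cut(\sh(t_v))$. By the choice of $O$, this is a template of depth $d$. When each $\alpha_s$ has the value $s$, the expression $\cut(s)$ evaluates to $s$. Every node has the form $\cut(s)$, so distinct nodes have distinct values, and the assignment matches $\theta$.

The constructors along a branch of $\theta(v)$ come from members of $O$ of strictly decreasing size, so $\theta(v)$ has height at most $N$. Up to renaming of parameters there are finitely many templates of depth $d$ with this height bound. Take all of them.
\end{proof}

\begin{definition}[Template Formula]
The \emph{classes} of a template $\theta$ are its parameters $\bar\alpha$ and the constant $\bullet$. Form $\hat v$ from $\theta(v)$ by replacing each occurrence of a class with a fresh term variable. Let $\bar z$ list all these variables, and let $Z_\sigma$ list those that replace the class $\sigma$. A \emph{template formula} has the form
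\begin{equation}\label{eq:tf}
\exists\bar\alpha\,\exists\bar z.\quad \bigwedge_v v=\hat v\ \land\ D_\theta(\bar\alpha)\ \land\ \bigwedge_\sigma R_\sigma(\sigma;Z_\sigma),
\end{equation}
with one counting condition $R_\sigma$ for each class $\sigma$.
\end{definition}

\begin{example}
Let $g$ be binary and covariant, let $d=0$, and let $s,s'$ be distinct shapes other than $\bullet$. Suppose $x$ has shape $g(s,s')$ and $y$ has shape $g(g(s,s'),s)$. Cutting gives
\[
\theta(x)=g(\alpha,\beta),\quad \theta(y)=g(g(\alpha,\beta),\alpha),\qquad
\hat x=g(z_1,z_2),\quad \hat y=g(g(z_3,z_4),z_5).
\]
The first argument of $y$ lies below depth $d$, but it is opened because it has the shape of $x$. The pieces of $x$ and $g_1(y)$ therefore line up. A count over this pair equals $\#\phi(\alpha;z_1,z_3)+\#\phi(\beta;z_2,z_4)$, and each summand involves only one class.
\end{example}

\subsection{Conversion to Template Formulas}

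\begin{proposition}[Quantifier-Free to Template]\label{prop:to}
From a quantifier-free formula $G(\bar v)$ one can compute an equivalent disjunction of template formulas.
\end{proposition}

\begin{proof}
Let $d$ bound the number of selectors in each expression of $G$. For each template $\theta$ given by Lemma~\ref{lem:cut}, put
\[
M_\theta\ \equiv\ \bigwedge_v v=\hat v\ \land\ D_\theta\ \land\ \bigwedge_\sigma\bigwedge_{z\in Z_\sigma}\sh(z)=\sigma .
\]
An assignment that matches $\theta$ satisfies $\exists\bar\alpha\bar z.\,M_\theta$. Hence $G$ is equivalent to $\bigvee_\theta\exists\bar\alpha\bar z.\,(M_\theta\land G)$.

Fix $\theta$ and assume $M_\theta$. Since no parameter occurs at depth $d$ or less, the selectors in $G$ can be evaluated symbolically. Each expression $e$ of $G$ then denotes a subexpression $\hat e$ of some $\hat v$. Its shape is given by the corresponding node $\theta(e)$, which is not a parameter. Consider the three kinds of atoms.
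\begin{enumerate}
\item The test $\Is_f(e)$ is decided by the root of $\theta(e)$.
\item The atom $|\phi(e_1,\dots,e_n)|\geq k$ is false, by $D_\theta$, unless all $\theta(e_j)$ are the same node $\tau$. In that case apply \eqref{eq:sum} along $\tau$. The count becomes a sum with one summand for each occurrence of a class $\sigma$ in $\tau$. The arguments of that summand are the variables that stand at this occurrence in $\hat e_1,\dots,\hat e_n$, and they all belong to $Z_\sigma$. So the atom is a boolean combination of inequalities $\#\phi'(\sigma;Z_\sigma)\geq j$.
\item An $L$-sentence $\phi$ is equivalent to $\#\phi(\bullet;Z_\bullet)\geq1$.
\end{enumerate}
Thus $G$ becomes a boolean combination of inequalities, each about a single class. Put it in disjunctive normal form. In each disjunct, collect the literals about $\sigma$ and the conjuncts $\sh(z)=\sigma$ into $R_\sigma$.
\end{proof}

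\subsection{Conversion to Quantifier-Free Formulas}

\begin{proposition}[Template to Quantifier-Free]\label{prop:from}
From a template formula $T(x,\bar y)$ one can compute a quantifier-free formula in $\bar y$ equivalent to $\exists x.\,T$.
\end{proposition}

\begin{proof}
We remove the bound variables of \eqref{eq:tf} in four steps.

\emph{The pieces of $x$.} The variable $x$ occurs only in $x=\hat x$, so we delete this conjunct and $\exists x$. Each variable of $\hat x$ now occurs only in one $R_\sigma$, and Lemma~\ref{lem:proj} eliminates it. From here on, $Z_\sigma$ lists only variables of the $\hat y$.

\emph{Classes with $Z_\sigma$ empty.} A parameter $\alpha$ of this kind occurs only in $R_\alpha(\alpha)$ and in the disequations. By Lemma~\ref{lem:small}, we can replace $\exists\alpha$ by a disjunction over the finitely many shapes $b$ of height at most $H$. For a fixed shape $b$, the condition $R_\alpha(b)$ is a boolean combination of $L$-sentences $\phi^l$. Repeat this in each disjunct for the other such parameters. If $Z_\bullet$ is empty, then $R_\bullet(\bullet)$ is likewise a boolean combination of $L$-sentences.

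\emph{The other classes.} Choose $z\in Z_\sigma$. Then $R_\sigma(\sigma;Z_\sigma)$ is equivalent to the conjunction of $\sigma=\sh(z)$ and a quantifier-free formula in $Z_\sigma$. If $\sigma$ is a parameter, substitute $\sh(z)$ for it and drop its quantifier.

\emph{The pieces of $\bar y$.} Each remaining variable $z$ occurs exactly once in the $\hat y$. Let $e_z$ be the selector expression that leads to that occurrence. The equations $y=\hat y$ say that each $y$ passes the tests $\Is_f$ prescribed by the constructors of $\hat y$, and that $z=e_z$ for all $z$. Keep the tests, substitute $e_z$ for $z$, and drop $\exists\bar z$.

The result is quantifier-free, except for equations and disequations between expressions built by constructors from $\bullet$ and shapes $\sh(e)$. These unfold recursively. Two expressions headed by constructors or $\bullet$ are equal iff their heads and arguments agree, and
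\begin{align*}
\sh(e)=f(\tau_1,\dots,\tau_p)&\iff \Is_f(e)\land\textstyle\bigwedge_i\sh(f_i(e))=\tau_i,\\
\sh(e)=\bullet&\iff\textstyle\bigwedge_{f\in\Sigma}\lnot\Is_f(e),\\
\sh(e)=\sh(e')&\iff|\true(e,e')|\geq0.\qedhere
\end{align*}
\end{proof}

We can now state the main result.

\begin{theorem}[Quantifier Elimination]\label{thm:qe}
Let $F$ be a first-order formula in the language of term-powers, possibly containing the atoms of Definition~\ref{def:qf}. One can compute a quantifier-free formula, with no new free variables, that is equivalent to $F$ in $\Pow(\C)$ for every $\C$.
\end{theorem}

\begin{proof}
Write $F$ using the atoms of Definition~\ref{def:qf}, connectives and $\exists$. Remove the quantifiers from the inside out, applying Proposition~\ref{prop:to} and then Proposition~\ref{prop:from} to each.
\end{proof}

\begin{corollary}[Decidability]\label{cor:dec}
From a sentence $F$ one can compute an $L$-sentence $F'$ such that, for every $\C$, we have $\Pow(\C)\models F$ iff $\C\models F'$. If the first-order theory of $\C$ is decidable, then so is that of $\Pow(\C)$, for every variance. In particular, structural subtyping of non-recursive types has a decidable first-order theory whenever the primitive types do.
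\end{corollary}

\begin{proof}
A quantifier-free formula without variables is a boolean combination of $L$-sentences. The last claim follows by Example~\ref{ex:variance}.
\end{proof}

A reduction that is uniform in $\C$ also appears in \cite{KRlics}.

\section{The Logic with Shapes and Leafsets}\label{sec:three}

Kuncak and Rinard state their elimination theorem for a richer logic and with two output formats \cite[Sections~6.2 and~6.4]{KR}. We recall that statement and derive it from Section~\ref{sec:qe}.

\subsection{The Logic and Its Base Formulas}

The logic has three sorts: terms, shapes, and \emph{leafsets}, which are pairs of a shape and a set of its leaves. Each sort has equality, quantifiers, constructors, tests and selectors. Terms and leafsets have maps to their shapes. For a shape $s$ there are also:
\begin{itemize}
\item the boolean operations on leafsets of shape $s$;
\item cardinality constraints $|u|_s=k$ and $|u|_s\geq k$;
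\item the leafset $r_s(\bar t)$ of those leaves $l$ at which $r^l(\bar t[l])$ holds;
\item \emph{inner quantifiers}, which form the union or intersection of a family of leafsets indexed by the terms of shape $s$.
\end{itemize}
An operation is undefined when the roots or shapes of its arguments do not fit. Formulas are evaluated in Kleene's strong three-valued logic, and are \emph{well-defined} if they are always true or false.

An \emph{inner formula} is built from the $r_s$ by boolean operations and inner quantifiers. It corresponds to an $L$-formula $\phi$, and denotes the set of leaves counted by $\#\phi$. As in \cite{KR}, equality on $C$ counts as one of the relations $r$, and inner formulas may occur in quantifier-free formulas.

A \emph{structural base formula} is an existentially quantified conjunction of the following form.
\begin{enumerate}
\item[(i)] Each free variable is equated to a bound variable.
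\item[(ii)] Each bound variable is a parameter, or is declared primitive (of shape $\bullet$), or is defined by one equation $u=f(u_1,\dots,u_p)$ over bound variables. These equations are acyclic and have distinct right sides.
\item[(iii)] The bound shape variables are declared pairwise distinct. Each other bound variable is assigned one of them as its shape. This assignment respects the definitions in (ii), and sends exactly the parameters to parameters.
\item[(iv)] The remaining conjuncts are cardinality constraints on boolean combinations of leafset variables, and equations between a leafset variable and an inner formula. Each involves only parameters or primitive variables, all with the same shape variable.
\end{enumerate}

\subsection{Quantifier Elimination}

\begin{theorem}[Three-Sorted Quantifier Elimination]\label{thm:three}
From a formula $F$ of the three-sorted logic one can compute
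\begin{enumerate}
\item[a)] a well-defined quantifier-free formula in which no constructor of positive arity occurs, and
\item[b)] a disjunction of structural base formulas,
\end{enumerate}
each of which is true exactly when $F$ is true. In particular, both are equivalent to $F$ if $F$ is well-defined.
\end{theorem}

\begin{proof}
Extend $\C$ to $\C^+$ by three new elements $0,1,*$. Name each by a unary predicate that the variance leaves fixed, and let the relations of $L$ be false on tuples containing a new element. Inside $\Pow(\C^+)$, represent shapes by the terms over $\{*\}$ and leafsets by the terms over $\{0,1\}$.

The three sorts are then definable. The constructors, tests and selectors are restrictions of those of $\Pow(\C^+)$. The shape maps, boolean operations, cardinality constraints and leafsets $r_s$ have definable domains and graphs, because they only compare shapes, count leaves, or impose a condition at every leaf. An inner quantifier takes the supremum or infimum of a definable family under inclusion, which is again definable. By induction on syntax we obtain ordinary first-order formulas saying that an expression is defined and has a given value, that a formula is true, and that it is false. Theorem~\ref{thm:qe} gives a quantifier-free $G$ saying that $F$ is true.

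a) Selectors preserve sorts, so every expression in $G$ has a known sort. Consider a count $\#\psi$ over $\C^+$. Split each quantifier of $\psi$ into a quantifier over $C$ and three instances, distinguish the values $0$ and $1$ of the leafset arguments, and evaluate the atoms that contain new elements. This turns $\psi$ into a boolean combination of $L$-formulas about the term arguments and statements that a leafset argument is $1$. The translation commutes with $\psi\mapsto\psi^l$. So the count is the cardinality of a boolean combination of inner formulas and leafset arguments. In the same way, each sentence in $G$ becomes an $L$-sentence, which holds iff its inner formula is nonempty at the shape $\bullet$.

It remains to pass from total to partial operations. Split each atom into cases by the tests $\Is_f$ that decide which of its selectors act, and delete the selectors that do not. In each case, conjoin these tests and the required equations between shapes to the atom. Since the conjunction of false and undefined is false, the result is well-defined.

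b) Apply Proposition~\ref{prop:to} to $G$, and consider one template formula \eqref{eq:tf}. The variables in $\hat v$ take the sort of $v$. Name each node of $\theta$ by one bound shape variable, defined by the root and arguments of that node; parameters name themselves. Then $D_\theta$ says that these variables are distinct.

If $v$ is a shape variable, equate it to the name of $\theta(v)$, and replace each variable of $\hat v$ by the name of its class. For any other $v$, name each compound subexpression of $\hat v$ by a bound variable. Give this variable its defining equation, and assign it the name of the corresponding node as its shape. The remaining variables in $Z_\bullet$ are primitive, and those in the $Z_\alpha$ are parameters. Conditions (i)--(iii) hold; the right sides in (ii) are distinct because each node is named once and each $z$ occurs once.

Finally, translate the counts in each $R_\sigma$ as in a), and name each inner formula by a new leafset variable of shape $\sigma$. Replace $\lnot(|u|_\sigma\geq k)$ by $\bigvee_{j<k}|u|_\sigma=j$, and distribute the disjunctions. This gives (iv).
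\end{proof}

If the theory of $\C$ is decidable, so is that of $\C^+$, by the splitting of quantifiers used in a). Corollary~\ref{cor:dec}, applied to $\C^+$, then decides the sentences of the three-sorted logic as well.

\section{Conclusion}

We have proved quantifier elimination for term-powers by one case distinction and two pigeonhole arguments. Once equal shapes are cut in the same way, pieces of different shapes interact only through disequations between their shapes. Lemma~\ref{lem:proj} then handles the contents of the pieces, and Lemma~\ref{lem:small} handles the shapes. Variance is absorbed by equation~\eqref{eq:sum} and the finiteness of the set of formulas $\phi^l$.

We have not tried to make the procedure efficient. It lists all templates and all small shapes, and the decision problem is non-elementary already for term algebras, as noted in \cite{KR}. The proof also does not apply to recursive types. In particular, the height bound in Lemma~\ref{lem:cut} fails when a shape can occur inside itself.

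\end{document}
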